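\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\OO}{{\mathbb O}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\Hyp}{{\mathrm H}}

\let\leq=\leqslant
\let\geq=\geqslant

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title[On the density of ball packings in hyperbolic spaces]{On the density of ball packings in complex, quaternionic and octonionic hyperbolic spaces}
\author{Claude}
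\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a hyperbolic space of volume entropy $h$, the greedy argument packs balls of radius $R$ with density of order $e^{-hR}$. We prove that complex and quaternionic hyperbolic spaces of any dimension have periodic packings of density at least $ce^{-R}$, where $c>0$ is explicit and depends only on the dimension. In the octonionic plane, where $h=22$, we obtain $ce^{-10R}$. The centers come from the integral points of a hyperboloid over $\Z[\sqrt2]$ that lie in one congruence class.
\end{abstract}

\maketitle

\section{Introduction}

The symmetric spaces of noncompact type and rank one are the real, complex and quaternionic hyperbolic spaces $\Hyp^n_\R$, $\Hyp^n_\CC$, $\Hyp^n_\HH$ ($n\geq2$), and the octonionic plane $\Hyp^2_\OO$. The ball packing problem in such a space $X$ is to determine how much of $X$ can be occupied by disjoint open balls of a given radius $R$. We write $\Delta_X(R)$ for the supremum of the densities of \textit{periodic} packings, those which descend to a closed manifold covered by $X$. A lower bound on $\Delta_X(R)$ is also one for the optimal density in the sense of Bowen and Radin \cite{BR}, whose theory extends to all these spaces \cite{Wac}.

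Most of what is known concerns upper bounds. In $\Hyp^n_\R$ they are due to B\"or\"oczky \cite{Boro} and to Cohn and Zhao \cite{CZ}, and Wackenhuth \cite{Wac} has established linear programming bounds in all the spaces above. From below, the basic estimate is the \textit{covering bound}
\begin{equation}\label{covering}
\Delta_X(R)\geq\frac{\Vol(B(R))}{\Vol(B(2R))},
\end{equation}
obtained by doubling the balls of a maximal packing. It is the counterpart of the Minkowski bound in Euclidean space and of the Gilbert--Varshamov bound for codes. With the normalization of Section~\ref{sec:prelim}, $\Vol(B(R))$ grows like $e^{hR}$, where the \textit{volume entropy} $h$ equals $n-1$, $2n$, $4n+2$ and $22$ in the four cases. The right-hand side of \eqref{covering} is therefore of order $e^{-hR}$. Gil Fern\'andez, Kim, Liu and Pikhurko \cite{FKLP} improved \eqref{covering} in $\Hyp^n_\R$, for large $n$, by a factor of order $n(R+\log n)$. In the other three cases we know of no published improvement of the exponent $h$.

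Thus the number of centers per unit volume in an optimal packing lies between $e^{-2hR}$ and $e^{-hR}$, up to constants, and one would like to know which end is closer to the truth. In the real hyperbolic plane it is the second one, as the regular tilings show. More generally, real hyperbolic geometry has totally geodesic hypersurfaces, along which one can cut and reflect (see for instance Scott \cite{Sco}). The other three geometries have no such hypersurfaces, and they are our subject.

Our argument has two ingredients. The first is a congruence which gains a square. Let $Q$ be an integral quadratic form with polar form $b$, and let $x,y$ be integral vectors with $Q(x)=Q(y)=a$. Then
$$2a-2b(x,y)=Q(x-y),$$
so a congruence $x\equiv y$ modulo $p$ makes the left-hand side divisible by $p^2$. If $Q$ is anisotropic and $x\neq y$, this quantity is also nonzero, and so it must be large. Congruences of this kind are behind the girth estimates of Lubotzky, Phillips and Sarnak \cite{LPS} and the systole estimates of Buser and Sarnak \cite{BS} and of Emery, Kim and Murillo \cite{EKM}; see \cite{Mur} for a survey. In those works a whole matrix is prescribed modulo $p$, which in dimension $n$ means a number of conditions of order $n^2$. We prescribe a single vector on a quadric, which means only $h+1$ conditions.

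The second ingredient is an average over a finite family, in the manner of the Euclidean packings lifted from codes by Rush \cite{Rus} and, over number rings, by Moustrou \cite{Mou}. We show that the integral vectors on a bounded number of hyperboloids come within distance $1$ of every point of $X$. Sorting them by hyperboloid and by congruence class splits them into packings, one of which must be dense. This step requires no formula for the volume of an arithmetic manifold, and it gives explicit constants.

Our main result replaces the exponent $h$ by $1$.

\begin{theo}\label{main}
Let $n\geq2$, and let $X=\Hyp^n_\CC$ and $N=2n+2$, or $X=\Hyp^n_\HH$ and $N=4n+4$. For every $R\geq2$,
$$\Delta_X(R)\geq(100N)^{-2N}e^{-R}.$$
\end{theo}

In fixed dimension, this exceeds the covering bound by a factor of order $e^{(h-1)R}$. As $n\to\infty$, the gain is at least exponential in $n$ as soon as $R\geq2\log N+12$. When moreover $R/\log n\to\infty$, the theorem answers the question above: the optimal number of centers per unit volume is $e^{-(1+o(1))hR}$ (Corollary~\ref{exponent}). Theorem~\ref{main} is deduced from Theorem~\ref{general}, whose proof also applies to $\Hyp^n_\R$.

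The construction also gives closed manifolds $M$ containing an embedded ball of radius $\frac1{h+1}\log\Vol(M)-O(1)$, where no coefficient larger than $\frac1h$ is possible (Proposition~\ref{manifolds}). A variant gives $\Delta_X(R)\geq ce^{-10R}$ in the octonionic plane (Theorem~\ref{octo}). Hence the covering bound is exponentially far from optimal, as $R\to\infty$, in every rank one symmetric space of noncompact type. Two questions remain unanswered here for the non-real spaces: whether $\Delta_X(R)$ stays bounded away from $0$ as $R\to\infty$, and whether \eqref{covering} can be improved exponentially when $R$ is fixed and $n\to\infty$.

Section~\ref{sec:prelim} collects the facts we need on hyperbolic spaces and lattices, and defines the packings. Their density is estimated in Section~\ref{sec:density}. Section~\ref{sec:octo} treats the octonionic plane.

\section{Notations and preliminaries}\label{sec:prelim}

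\subsection{Packings in hyperbolic spaces}

Let $\K$ be $\R$, $\CC$ or $\HH$, of real dimension $k$. Let $n\geq2$ and
$$N=k(n+1),\qquad h=N-2,\qquad \varepsilon=1+\sqrt2.$$
We equip the right $\K$-vector space $V=\K^{n+1}$ with the Hermitian form of signature $(n,1)$
$$\langle x,y\rangle=-\varepsilon\,\overline{x_0}y_0+\overline{x_1}y_1+\dots+\overline{x_n}y_n.$$
Then $Q(x)=\langle x,x\rangle$ is a quadratic form in $N$ real variables, with polar form $b(x,y)=\re\langle x,y\rangle$. The space $X=\Hyp^n_\K$ is the set of $\K$-lines $[x]$ with $Q(x)<0$, and its distance is given by
\begin{equation}\label{distance}
\cosh d([x],[y])=\frac{|\langle x,y\rangle|}{\sqrt{Q(x)Q(y)}}.
\end{equation}
We refer to \cite[Chapter II.10]{BH} and \cite[\S19]{Mos} for this model. The sectional curvature is $-1$ if $\K=\R$, and ranges over $[-4,-1]$ otherwise. A ball of radius $R$ has volume
$$\Vol(B(R))=\omega\int_0^R(\sinh t)^{kn-1}(\cosh t)^{k-1}\,dt,$$
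where $\omega$ is the area of the unit sphere of $\R^{kn}$. The two exponents add up to $h$. We have $\sinh t\leq\cosh t\leq e^t$ for $t\geq0$, and $\sinh t\geq e^{t-1}$ for $t\geq1$. Integrating over $[0,R]$ and over $[R-1,R]$ respectively, we get
\begin{equation}\label{volume}
\Vol(B(R))\leq\omega e^{hR}\quad(R>0),\qquad \Vol(B(R))\geq\omega e^{h(R-2)}\quad(R\geq2).
\end{equation}

A set $P\subset X$ is an \textit{$R$-packing} if its points are at mutual distance at least $2R$. It is \textit{periodic} if it is invariant under a discrete group $\Gamma$ of isometries acting freely on $X$ with compact quotient. Its \textit{density} is then the proportion of $\Gamma\backslash X$ occupied by the balls:
$$\Delta(P)=\frac{|\Gamma\backslash P|\,\Vol(B(R))}{\Vol(\Gamma\backslash X)}\leq1.$$
The supremum of these densities is $\Delta_X(R)$.

\subsection{A Hermitian lattice over $\Z[\sqrt2]$}\label{sec:lattice}

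Let $\cO=\Z[\sqrt2]$, and let $a\mapsto a'$ be the nontrivial automorphism of $\Q(\sqrt2)$. The element $\varepsilon$ is a unit, with $\varepsilon'=-\varepsilon^{-1}$. The dual of $\cO$ for the trace form is $(2\sqrt2)^{-1}\cO$. If $p$ is an odd prime, the ring $\cO/p\cO$ has $p^2$ elements and is a product of at most two fields.

We identify $V$ with $\R^N$ through the standard basis of $\K$, and we set $L=\cO^N$. For $x\in\Q(\sqrt2)^N$, the vector $x'$ is obtained by conjugating each real coordinate. The form $Q$ is diagonal with unit coefficients, and $Q(x)'=Q'(x')$, where
$$Q'(y)=\varepsilon^{-1}|y_0|^2+|y_1|^2+\dots+|y_n|^2$$
is positive definite. So for a nonzero $x\in L$, the value $Q(x)$ is a nonzero element of $\cO$, and
\begin{equation}\label{aniso}
Q(x)'>0,\qquad |Q(x)|\,Q(x)'\geq1.
\end{equation}

The unitary group of $\langle\,,\rangle$ is defined over $\Q(\sqrt2)$, and its Galois conjugate is compact. By the theorems of Borel and Harish-Chandra \cite{BHC} and of Mostow and Tamagawa \cite{MT}, the stabilizer of $L$ is a discrete cocompact subgroup of this unitary group. By Selberg's lemma, the stabilizer has a torsion-free subgroup $\Gamma_0$ of finite index, which we fix. The group $\Gamma_0$ acts freely on $X$, and $\Gamma_0\backslash X$ is a closed manifold.

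We will also use one result on Euclidean lattices.

\begin{lemm}[Banaszczyk {\cite[Theorem 2.2]{Ban}}]\label{transference}
Let $\Lambda$ be a lattice in a Euclidean space of dimension $m$. Let $\tau$ be its covering radius, and let $\mu$ be the length of a shortest nonzero vector of its dual lattice. Then $\tau\mu\leq m/2$.
\end{lemm}

\subsection{Packings constructed from congruence classes}

Let $p$ be an odd prime, and let $\Gamma(p)$ be the subgroup of $\Gamma_0$ acting trivially on $L/pL$. It has finite index. For $a\in\cO$ with $a<0<a'$ and for $c\in L/pL$, we define
$$L_{a,c}=\{x\in L:\ Q(x)=a,\ x\bmod pL=c\},\qquad P_{a,c}=\{[x]:\ x\in L_{a,c}\}\subset X.$$

\begin{lemm}\label{classes}
These sets have the following properties.
\begin{enumerate}[(i)]
\item The set $P_{a,c}$ is invariant under $\Gamma(p)$.
\item If $x$ and $y$ are distinct vectors of $L_{a,c}$, then
$$\cosh\frac{d([x],[y])}2\geq\frac{p^2}{4\sqrt{|aa'|}}.$$
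\item For a given $a$, at most $4p^{2(N-1)}$ classes $c$ have $L_{a,c}\neq\emptyset$.
\end{enumerate}
\end{lemm}

\begin{proof}
\begin{enumerate}[(i)]
\item The group $\Gamma(p)$ preserves both $Q$ and $c$.

\item Write $d=d([x],[y])$ and $x-y=pz$, with $z\in L\setminus\{0\}$. By \eqref{aniso} applied to $z$,
$$|Q(x-y)|\,Q(x-y)'\geq p^4.$$
We bound the two factors from above. The form $Q'$ is positive definite and $Q'(x')=Q'(y')=a'$, so the triangle inequality gives
$$Q(x-y)'=Q'(x'-y')\leq4a'.$$
By \eqref{distance}, $|b(x,y)|\leq|\langle x,y\rangle|=|a|\cosh d$, and therefore
$$|Q(x-y)|=|2a-2b(x,y)|\leq2|a|(1+\cosh d)=4|a|\cosh^2(d/2).$$
Altogether, $16|aa'|\cosh^2(d/2)\geq p^4$.

\item Such a class solves $Q(c)=a$ in $(\cO/p\cO)^N$. Once its first $N-1$ coordinates are chosen, the square of the last one is determined. An element of a product of at most two fields has at most four square roots.\qedhere
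\end{enumerate}
\end{proof}

\section{The density of packings constructed from congruence classes}\label{sec:density}

We now select finitely many of the sets $P_{a,c}$ and bound their total density from below. The values of $a$ that we keep do not depend on $p$.

\begin{defi}\label{family}
Let $S$ be the set of all $a\in\cO$ such that
$$-64N^2\leq a<0<a'\leq4N^2.$$
We denote by $\cF_p$ the family of the nonempty sets $P_{a,c}$ with $a\in S$ and $c\in L/pL$.
\end{defi}

\begin{lemm}\label{count}
We have $|\cF_p|\leq3400\,N^4p^{2(N-1)}$.
\end{lemm}

\begin{proof}
If $a=s+t\sqrt2\in S$, then the integers $s=(a+a')/2$ and $t=(a-a')/(2\sqrt2)$ satisfy $-32N^2<s<2N^2$ and $-25N^2<t<0$. Hence $|S|\leq850N^4$, and we conclude by Lemma~\ref{classes}~(iii).
\end{proof}

\begin{theo}\label{general}
Let $R>0$, and let $p$ be a prime with $p^2\geq64N^2\cosh R$. Then every member of $\cF_p$ is a periodic $R$-packing, and some $P\in\cF_p$ satisfies
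$$\Delta(P)\geq\frac1{3400\,N^4p^{2(N-1)}}\cdot\frac{\Vol(B(R))}{\Vol(B(1))}.$$
\end{theo}

The proof needs the following supply of integral vectors.

\begin{lemm}\label{net}
For every point $z\in X$, there is a vector $x\in L$ such that $Q(x)\in S$ and $d(z,[x])<1$.
\end{lemm}

\begin{proof}
Write $z=[u]$ with $Q(u)=-1$. Every $x\in V$ decomposes uniquely as $x=u\alpha+w$, with $\alpha\in\K$ and $\langle u,w\rangle=0$. We have $Q(x)=-|\alpha|^2+Q(w)$, and $Q$ is positive definite on $u^\perp$. Let $\sigma$ be the involution $u\alpha+w\mapsto-u\alpha+w$, and let $b'$ be the polar form of $Q'$. We make $V\times V$ into a Euclidean space of dimension $2N$, with scalar product
$$(\xi,\eta)\cdot(x,y)=b(\sigma\xi,x)+b'(\eta,y).$$
The corresponding norm satisfies
\begin{equation}\label{norm}
\|(x,y)\|^2=|\alpha|^2+Q(w)+Q'(y)\geq|Q(x)|+Q'(y).
\end{equation}
The set $\Lambda=\{(x,x'):x\in L\}$ is a lattice in this space. We bound its covering radius independently of $z$.

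For $x,y\in\Q(\sqrt2)^N$, the number $b(y,x)+b'(y',x')$ is the trace of $b(y,x)$. As $b$ is diagonal with unit coefficients, the dual lattice of $\Lambda$ is therefore
$$\{(\sigma y,y'):\ y\in(2\sqrt2)^{-1}L\}.$$
If $y=x/(2\sqrt2)$ with $x\in L\setminus\{0\}$, then \eqref{norm} and \eqref{aniso} give
$$\|(\sigma y,y')\|^2\geq\frac{|Q(x)|+Q(x)'}8\geq\frac{2\sqrt{|Q(x)|\,Q(x)'}}8\geq\frac14.$$
So the nonzero dual vectors have length at least $1/2$. By Lemma~\ref{transference}, the covering radius of $\Lambda$ is at most $2N$.

We apply this to the point $(6Nu,0)$, and obtain $x=u\alpha+w\in L$ with
$$|\alpha-6N|^2+Q(w)+Q(x)'\leq4N^2.$$
Then $4N\leq|\alpha|\leq8N$ and $0\leq Q(w)\leq4N^2\leq|\alpha|^2/4$. It follows that
$$-64N^2\leq Q(x)\leq-\tfrac34|\alpha|^2<0.$$
In particular $x\neq0$, so $0<Q(x)'\leq4N^2$, and $Q(x)\in S$. Finally, by \eqref{distance},
$$\cosh^2d(z,[x])=\frac{|\alpha|^2}{|Q(x)|}\leq\frac43<\cosh^21.\qedhere$$
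\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The hypothesis forces $p$ to be odd. For $a\in S$ we have $4\sqrt{|aa'|}\leq64N^2$. By Lemma~\ref{classes}~(i) and (ii), each $P\in\cF_p$ is thus an $R$-packing invariant under $\Gamma(p)$.

Let $M=\Gamma(p)\backslash X$. By Lemma~\ref{net}, the balls of radius $1$ centered at the points of the finite sets $\Gamma(p)\backslash P$, for $P\in\cF_p$, cover $M$. Each of these balls has volume at most $\Vol(B(1))$, so
$$\sum_{P\in\cF_p}|\Gamma(p)\backslash P|\,\Vol(B(1))\geq\Vol(M).$$
In terms of densities, this reads
$$\sum_{P\in\cF_p}\Delta(P)\geq\frac{\Vol(B(R))}{\Vol(B(1))}.$$
The largest term is at least the average, and Lemma~\ref{count} bounds the number of terms.
\end{proof}

It remains to choose $p$.

\begin{proof}[Proof of Theorem~\ref{main}]
By Bertrand's postulate, there is a prime $p$ with
$$64N^2\cosh R\leq p^2\leq256N^2\cosh R\leq256N^2e^R.$$
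By \eqref{volume}, $\Vol(B(R))/\Vol(B(1))\geq e^{(N-2)(R-3)}$. Theorem~\ref{general} then gives
$$\Delta_X(R)\geq\frac{e^{(N-2)(R-3)}}{3400\,N^4\,(256N^2e^R)^{N-1}}
=\frac{256e^6}{3400N^2}\cdot\frac{e^{-R}}{(256e^3N^2)^N}.$$
Now $256e^6/3400>30$, $N^2/30\leq1.9^N$ and $1.9\cdot256e^3<10^4$. So the last expression is at least $(100N)^{-2N}e^{-R}$.
\end{proof}

By \eqref{volume}, the covering bound \eqref{covering} is at most $e^{-h(R-2)}$ for $R\geq2$. Our bound exceeds it by a factor of at least
$$\exp\big((N-3)R-2N-2N\log(100N)\big),$$
which gives the comparisons made in the introduction, since $2+2\log100<12$. In high dimensions and for large radii, the exponent is determined asymptotically.

\begin{coro}\label{exponent}
Let $X$ be $\Hyp^n_\CC$ or $\Hyp^n_\HH$, and let $\nu_X(R)=\Delta_X(R)/\Vol(B(R))$ be the optimal number of centers per unit volume. Then, uniformly in $n\geq2$ and $R\geq2$,
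$$\log\nu_X(R)=-hR+O(R+n\log n).$$
In particular, $\nu_X(R)=e^{-(1+o(1))hR}$ when $n\to\infty$ and $R/\log n\to\infty$.
\end{coro}

\begin{proof}
Theorem~\ref{main} and the inequality $\Delta_X(R)\leq1$ give $\log\Delta_X(R)=O(R+n\log n)$. By Stirling's formula $\log\omega=O(n\log n)$, so \eqref{volume} gives $\log\Vol(B(R))=hR+O(n\log n)$.
\end{proof}

The corollary holds equally for the Bowen--Radin density, which lies between $\Delta_X(R)$ and $1$.

If we give up the explicit constant, the packing can be taken to be a single orbit. It then corresponds to one embedded ball in a closed manifold.

\begin{prop}\label{manifolds}
Let $X=\Hyp^n_\K$. There are a constant $C$ and closed manifolds $M$ covered by $X$, of arbitrarily large volume, which contain an embedded ball of radius at least
$$\frac{\log\Vol(M)}{h+1}-C.$$
\end{prop}

\begin{proof}
Let $v=(1,0,\dots,0)\in L$, so that $a=Q(v)=-\varepsilon$ and $|aa'|=1$. For an odd prime $p$, set
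$$\Gamma_v(p)=\{\gamma\in\Gamma_0:\ \gamma v-v\in pL\},\qquad M_p=\Gamma_v(p)\backslash X.$$
The index of $\Gamma_v(p)$ in $\Gamma_0$ is the size of the orbit of $v$ in $L/pL$. By Lemma~\ref{classes}~(iii), and because $N-1=h+1$,
$$\Vol(M_p)\leq4p^{2(h+1)}\Vol(\Gamma_0\backslash X).$$
Let $\gamma\neq1$ be in $\Gamma_v(p)$. As $\Gamma_0$ acts freely, $\gamma v\neq v$, and Lemma~\ref{classes}~(ii) applies to $v$ and $\gamma v$. The injectivity radius $r$ of $M_p$ at the image of $[v]$ therefore satisfies $e^r\geq\cosh r\geq p^2/4$. The two estimates give the stated inequality. Moreover $r\to\infty$ with $p$, and hence $\Vol(M_p)\to\infty$.
\end{proof}

By \eqref{volume}, an embedded ball in any closed manifold $M$ covered by $X$ has radius at most $\frac1h\log\Vol(M)+O(1)$. In the quaternionic case, for example, the best coefficient lies between $\frac1{4n+3}$ and $\frac1{4n+2}$. The systole estimate of \cite{EKM}, which controls the injectivity radius at every point, gives the coefficient $\frac2{(n+1)(2n+3)}$.

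\section{The octonionic hyperbolic plane}\label{sec:octo}

The plane $X=\Hyp^2_\OO$ is not a space of lines in a Hermitian module. We replace $V$ by the exceptional Jordan algebra, and the hyperboloid by an orbit of idempotents.

Let $D=\diag(-\varepsilon,1,1)$, and let
$$J=\{A\in M_3(\OO):\ \overline A^{\,T}D=DA\},\qquad A\circ B=\tfrac12(AB+BA).$$
Conjugation by a real diagonal matrix identifies $J$ with the algebra defined in the same way by $\diag(-1,1,1)$. We use the following classical facts (see \cite[\S19]{Mos} and \cite{SV}). The group $G$ of automorphisms of $J$ is the real form of $F_4$ of rank one. It has dimension $52$ and preserves the trace. The stabilizer of $E=\diag(1,0,0)$ is the maximal compact subgroup $\mathrm{Spin}(9)$, of dimension $36$, and $X$ is the orbit $G\cdot E$. For the metric whose curvature ranges over $[-4,-1]$,
\begin{equation}\label{distanceO}
\cosh^2d(A,B)=\tr(A\circ B)\qquad(A,B\in X).
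\end{equation}
The volume formula of Section~\ref{sec:prelim} holds with $k=8$ and $n=2$, and so does \eqref{volume}, with $h=22$.

\begin{theo}\label{octo}
There is a constant $c>0$ such that, for $X=\Hyp^2_\OO$ and all large enough $R$,
$$\Delta_X(R)\geq ce^{-10R}.$$
\end{theo}

An element of $J$ is determined by its diagonal entries, which are real, and by the octonions $A_{01}$, $A_{02}$, $A_{12}$. The standard basis of $\OO$ thus identifies $J$ with $\R^{27}$. In this section we set $L=\cO^{27}$ and
$$Q(A)=\tr(A\circ A)=A_{00}^2+A_{11}^2+A_{22}^2-2\varepsilon|A_{01}|^2-2\varepsilon|A_{02}|^2+2|A_{12}|^2.$$
The conjugate form $Q'$ is again positive definite, so \eqref{aniso} holds. The group $G$ is defined over $\Q(\sqrt2)$, and its conjugate is compact because it preserves $Q'$. As in Section~\ref{sec:lattice}, the stabilizer of $L$ in $G$ has a subgroup $\Gamma_0$ of finite index which is discrete and acts freely on $X$ with compact quotient. For a prime $p$, let
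$$\Gamma_E(p)=\{\gamma\in\Gamma_0:\ \gamma E-E\in pL\}.$$

\begin{lemm}\label{classesO}
There is a constant $C$ such that, for every large enough prime $p$:
\begin{enumerate}[(i)]
\item every $\gamma\neq1$ in $\Gamma_E(p)$ satisfies $\sinh d(E,\gamma E)\geq p^2/\sqrt8$;
\item the index of $\Gamma_E(p)$ in $\Gamma_0$ is at most $Cp^{32}$.
\end{enumerate}
\end{lemm}

\begin{proof}
\begin{enumerate}[(i)]
\item Let $A=\gamma E$. Since $\Gamma_0$ acts freely, $A-E$ is a nonzero element of $pL$, and \eqref{aniso} gives
$$|Q(A-E)|\,Q(A-E)'\geq p^4.$$
We have $Q(A)=Q(E)=1$, so $Q(A-E)'\leq4$ by the triangle inequality for $Q'$. By \eqref{distanceO},
$$Q(A-E)=2-2\cosh^2d(E,A)=-2\sinh^2d(E,A).$$
Hence $8\sinh^2d(E,A)\geq p^4$.

\item The index is the number of classes modulo $pL$ met by $\Gamma_0E$. The Zariski closure $Y$ of $\Gamma_0E$ is defined over $\Q(\sqrt2)$. It lies in the closure of the orbit of $E$ under the complexification of $G$, so its dimension $m$ is at most $52-36=16$.

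By Noether normalization, there are linear forms $t_1,\dots,t_m$ over $\Q(\sqrt2)$ such that each of the $27$ coordinates satisfies, on $Y$, a monic polynomial equation with coefficients in $\Q(\sqrt2)[t_1,\dots,t_m]$. Let $\delta$ bound the degrees of these equations. Suppose that $p$ is odd and divides none of the denominators occurring in the forms or in the equations.

For $A\in\Gamma_0E$, the vector $(t_1(A),\dots,t_m(A))$ takes at most $p^{2m}\leq p^{32}$ values modulo $p$. Given such a value, each coordinate of $A$ is a root of a known monic polynomial over $\cO/p\cO$ of degree at most $\delta$, which leaves at most $\delta^2$ possibilities. We may take $C=\delta^{54}$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{octo}]
For large $R$, Bertrand's postulate gives a large prime $p$ with
$$\sqrt8\sinh(2R)\leq p^2\leq4\sqrt8\sinh(2R)\leq6e^{2R}.$$
By Lemma~\ref{classesO}~(i), the orbit $P=\Gamma_E(p)E$ is a periodic $R$-packing. It has one center in $\Gamma_E(p)\backslash X$. By Lemma~\ref{classesO}~(ii) and \eqref{volume},
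$$\Delta(P)\geq\frac{\omega e^{22(R-2)}}{C\,6^{16}e^{32R}\Vol(\Gamma_0\backslash X)}=ce^{-10R},$$
where $c>0$ does not depend on $R$.
\end{proof}

\end{document}
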